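\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}

\begin{document}

\title{Topological bounds on the eigenvector entropy of randomly-weighted graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical work on random geometric graphs (RGGs) suggested that topological indices predict the Shannon entropy $S(G)$ of the eigenvectors of a randomly-weighted adjacency matrix. Here we prove such a link for every finite graph. If $G$ has $n$ vertices and Hosoya index $Z(G)$, and $\Lambda=(2/n)\ln Z(G)$, we show that $\av{S(G)}\ge\Lambda-2\ln(1+\Lambda)-C$ with an absolute constant $C$. The coefficient of $\Lambda$ is optimal, and nothing is assumed about the degrees. We also show that:
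(i) the harmonic index gives $\av{S(G)}\ge cH(G)/n$ on every graph;
(ii) the number of non-isolated vertices gives no such bound, since $\av{S(G)}\to0$ on certain connected graphs of minimum degree at least $n^{1/20}$; and
(iii) on RGGs the reported proportionality between entropy and indices holds at low density, with constant $2\ln2-1$, whereas the reported scaling collapse fails as $n\to\infty$ for every power-law scaling parameter.
\end{abstract}
\maketitle

\section{Introduction}

A network can be described by counting its vertices, degrees and subgraphs, or by diagonalizing a matrix attached to it. The first description leads to topological indices. The second tells us whether the states of the network are localized or extended. It is natural to ask how much the first says about the second.

Aguilar-S\'anchez, M\'endez-Berm\'udez, Rodrigues and Sigarreta~\cite{AMRS} studied this question numerically on random geometric graphs (RGGs) with up to 1000 vertices. After scaling, they found that the average Shannon entropy of the eigenvectors follows the same curve as the Randi\'c index, the harmonic index and the number of non-isolated vertices. They proposed using these indices to predict eigenvector properties, and asked whether the relation extends to other network models. Further numerical comparisons appear in~\cite{Mut,Sombor}.

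The rigorous delocalization results that we know require some homogeneity of the graph. Local laws cover variance profiles with constant row sums~\cite{EKYY} and mean-field profiles~\cite{AEK}. Bulk eigenvectors of two-dimensional band matrices are delocalized at polynomial~\cite{DYYY} and even polylogarithmic~\cite{LY} band width. An averaged bound on large eigenvector coordinates is available for Erd\H{o}s-R\'enyi graphs of diverging mean degree~\cite{ER26}. For arbitrary regular patterns, Shou and van Handel~\cite{SvH} treat approximate top eigenvectors. The result closest to ours is due to Benaych-Georges and P\'ech\'e~\cite{BP}: if the matrix has norm $(2+o(1))\sqrt d$, eigenvectors with eigenvalues of order $\sqrt d$ cannot have almost all their mass on $o(d/\ln n)$ vertices.

In this work we bound the entropy on arbitrary graphs, with no loss that depends on their size. Our main result, Theorem~\ref{T1}, shows that the eigenvectors occupy, in geometric mean, at least about $Z^{2/n}$ vertices, where $Z$ is the number of matchings. Theorems~\ref{T2} and~\ref{T3} show that the harmonic and Randi\'c indices force positive entropy on every graph, while the number of non-isolated vertices does not. Theorem~\ref{T4} returns to RGGs.

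\subsection{The randomly-weighted graph model}

Let $G$ be a simple graph with $n$ vertices, edge set $E(G)$, degrees $d_x$ and mean degree $\bar d$. As in~\cite{AMRS}, its weighted adjacency matrix is
\begin{equation}
A_{xy}=\begin{cases}\sqrt2\,\epsilon_{xx}&\text{if }x=y,\\ \epsilon_{xy}&\text{if }xy\in E(G),\\ 0&\text{otherwise},\end{cases}
\end{equation}
where the $\epsilon_{xy}=\epsilon_{yx}$ are independent standard normal variables. The spectrum of $A$ is almost surely simple. The RGG $G(n,\ell)$ has $n$ independent uniform points of the unit square as vertices, joined when their distance is at most $\ell\le\sqrt2$~\cite{Pen}.

Brackets $\av{\cdot}$ denote the average over the weights and, for RGGs, over the points. The letters $c,C$ denote positive absolute constants that may change from line to line, and $t_+=\max(t,0)$.

\section{Measures}

\subsection{Topological measures}

We write $V_\times$ for the number of non-isolated vertices. The Randi\'c~\cite{Ran} and harmonic~\cite{Faj} indices are
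\begin{equation}
R=\sum_{xy\in E(G)}\frac1{\sqrt{d_xd_y}},\qquad H=\sum_{xy\in E(G)}\frac2{d_x+d_y}.
\end{equation}
Since $V_\times=\sum_{xy\in E(G)}(1/d_x+1/d_y)$, the inequalities between means and the Cauchy-Schwarz inequality give
\begin{equation}\label{RH}
2R^2/n\le H\le R\le V_\times/2 .
\end{equation}

The Hosoya index $Z$~\cite{Hos} counts the matchings of $G$, including the empty one. We set
\begin{equation}
\Lambda=\frac2n\ln Z\ge0,\qquad \Delta=\ln(1+\bar d)-\Lambda .
\end{equation}
The matching polynomial $\sum_{\mathcal M}(-1)^{|\mathcal M|}z^{n-2|\mathcal M|}$ has real roots $\theta_j$~\cite{HL}, with $\sum\theta_j^2=n\bar d$. Its modulus at $z=\mathrm i$ is $Z$. Thus $Z^2=\prod(1+\theta_j^2)\le(1+\bar d)^n$, so $\Delta\ge0$.

The next lemma, a routine consequence of the van der Waerden bound, relates $\Lambda$ to the degrees.

\begin{lemma}\label{L1}
If $Q$ is a doubly stochastic matrix supported on the edges of $G$ and the diagonal, then $\Lambda\ge n^{-1}\sum_{x,y}Q_{xy}\ln(1/Q_{xy})-1$.
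\end{lemma}

\begin{proof}
Let $N$ be the unweighted adjacency matrix plus the identity, and take a permutation counted by $\operatorname{per}N$. Follow each nontrivial cycle from its smallest vertex, omit the closing step, and put the edges alternately into two matchings. The two matchings determine the permutation, so $\operatorname{per}N\le Z^2$. The van der Waerden bound in the form of~\cite{Gur} gives $\operatorname{per}N\ge e^{-n}\inf_{u>0}\prod_x(Nu)_x/u_x$. Finally $(Nu)_x\ge\prod_y(u_y/Q_{xy})^{Q_{xy}}$, and the factors $u_y$ cancel in the product over $x$.
\end{proof}

On a $d$-regular graph, $Q=N/(d+1)$ gives $\Delta\le1$. On a general graph, put $d_{xy}=\max(d_x,d_y)$, take $Q_{xy}=1/d_{xy}$ on the edges, and complete $Q$ on the diagonal. This bounds $\Lambda$ by a degree-based index:
\begin{equation}\label{deg}
\Lambda\ge\frac2n\sum_{xy\in E(G)}\frac{\ln d_{xy}}{d_{xy}}-1 .
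\end{equation}
If the minimum degree is $\delta\ge1$, it follows that
\begin{equation}\label{degH}
\Lambda\ge\Big(1-\sqrt{1-2H/n}\Big)\ln\delta-1 .
\end{equation}
To see this, give each edge the weight $w=(1/d_x+1/d_y)/n$ and put $\beta=|d_x-d_y|/(d_x+d_y)$. Then $\sum w=1$, $\sum w(1-\beta)=(2/n)\sum1/d_{xy}$ and $\sum w(1-\beta^2)=2H/n$, while $\sum w\beta\le(\sum w\beta^2)^{1/2}$.

\subsection{Spectral measures}

Let $\lambda_i$ and $\Psi^i$ be the eigenvalues and normalized eigenvectors of $A$, and let $p_{ix}=|\Psi^i_x|^2$. The mean Shannon entropy of the eigenvectors is
\begin{equation}
S=-\frac1n\sum_{i,x}p_{ix}\ln p_{ix}=\frac1n\sum_xh_x,\qquad h_x=-\sum_ip_{ix}\ln p_{ix}.
\end{equation}
The matrix $(p_{ix})$ is doubly stochastic, so $h_x$ is the entropy of the probability measure $\mu_x=\sum_ip_{ix}\delta_{\lambda_i}$. It is at most the logarithm of the size of the component of $x$. The complete graph gives the Gaussian Orthogonal Ensemble (GOE), with $\av S=S_{\rm GOE}=\ln n+O(1)$.

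We will use the following sampling. Draw $A$, then a uniform vertex $x$, and then an index $i$ with probability $p_{ix}$. Put $p=p_{ix}$ and $\lambda=\lambda_i$, and write $\PP$ and $\EE$ for the resulting law and expectation. Given $A$, the index $i$ is uniform, so
\begin{equation}
S=\EE[\ln(1/p)\mid A],\qquad \EE\lambda^2=\bar d+2 .
\end{equation}

\section{Topological bounds on spectral measures}

\subsection{The Hosoya index}

\begin{theorem}\label{T1}
For any graph $G$, let $\Lambda_*=\Lambda-2\ln(1+\min\{\Lambda,\Delta\})$. Then
\begin{equation}\label{main}
\av S\ge\Lambda_*-C,\qquad\text{and}\qquad \Prob(S\le\Lambda_*-t)\le Ce^{-ct}\quad\text{for all }t\ge0 .
\end{equation}
\end{theorem}

A disjoint union of cliques of size $m$ has $S\le\ln m\le\Lambda+1$, so the coefficient of $\Lambda$ cannot be increased. Among graphs with bounded $\Delta$, the bound is optimal up to the additive constant. By (\ref{RH}) and (\ref{degH}), every sequence of graphs with $\delta\to\infty$ whose Randi\'c or harmonic index is $(1-o(1))n/2$ satisfies $\av S\ge(1-o(1))\ln\delta$.

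The proof has two parts. Lemmas~\ref{L2}--\ref{L4} show that an eigenvector with eigenvalue $\lambda$ typically occupies at least about $\lambda^2$ vertices. Lemma~\ref{L5} compares $\prod_i(1+\lambda_i^2)$ with $Z^2$.

For $z=\omega+\mathrm i\eta$ with $\eta>0$, let $g_{xy}$ be the entries of $(A-z)^{-1}$, and put
\[
g_x=g_{xx},\qquad v_x=\im g_x>0,\qquad \Phi_x=\sum_{y\in N[x]}g_y ,
\]
where $N[x]$ consists of $x$ and its neighbors. Recall the identity $\sum_y|g_{xy}|^2=v_x/\eta$.

A local law compares $g_x$ with the solution of $1/g_x+z+\Phi_x=0$, and needs stability estimates for this equation. We avoid them by testing the equation against two Lipschitz functions. The use of its imaginary part, together with the symmetry of the graph, is inspired by the $L^2$ bound of Ajanki, Erd\H{o}s and Kr\"uger for the deterministic equation~\cite{QVE}.

\begin{lemma}\label{L2}
If $f:\mathbb C\to\mathbb R$ is $\kappa$-Lipschitz and $f(0)=0$, then
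\begin{equation}\label{ibp}
\big|\av{(1/g_x+z+\Phi_x)f(g_x)}\big|\le5\kappa\av{v_x}/\eta .
\end{equation}
\end{lemma}

\begin{proof}
For $y\in N[x]$, let $\partial_y$ be the derivative in the variable $A_{xy}=A_{yx}$, multiplied by the variance of that variable. Then $\partial_yg_{ab}=-g_{ax}g_{yb}-g_{ay}g_{xb}$, also for $y=x$.

Let $F=f(g_x)/g_x$, so that $|F|\le\kappa$. The map $w\mapsto f(w)/w$ has local Lipschitz constant at most $2\kappa/|w|$, and $\partial_yg_x=-2g_xg_{xy}$. Hence $|\partial_yF|\le4\kappa|g_{xy}|$ almost everywhere. Multiply the identity $1+zg_x=\sum_yA_{xy}g_{xy}$ by $F$. Gaussian integration by parts gives
\[
\av{(1+zg_x+g_x\Phi_x)F}=\sum_{y\in N[x]}\av{-g_{xy}^2F+g_{xy}\,\partial_yF}.
\]
The right side has modulus at most $5\kappa\sum_y\av{|g_{xy}|^2}=5\kappa\av{v_x}/\eta$.
\end{proof}

\begin{lemma}\label{L3}
For every graph, every $\omega\ne0$, $\eta>0$ and $M\ge1$,
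\begin{equation}\label{key}
\sum_x\av{\Big(v_x-\frac{4M}{|\omega|}\Big)_+}\le\frac n{2M|\omega|}+\frac{40M}{\eta|\omega|}\sum_x\av{v_x}.
\end{equation}
\end{lemma}

\begin{proof}
The real-linear form $\phi(w)=-\operatorname{sgn}(\omega)\re w-M\im w$ satisfies $|\phi(w)|\le2M|w|$ and $\phi(z)\le-|\omega|$. Put
\[
f_1(w)=(\im w-4M/|\omega|)_+,\qquad f_2(w)=\phi(w)_+ .
\]
Their Lipschitz constants are at most $1$ and $2M$.

First use (\ref{ibp}) with $f_1$ and apply $\phi$ to the average. Where $f_1(g_x)>0$ we have $|g_x|>4M/|\omega|$, so $\phi(1/g_x)\le|\omega|/2$. Therefore
\[
\frac{|\omega|}2\av{f_1(g_x)}\le\av{f_1(g_x)\phi(\Phi_x)}+\frac{10M}\eta\av{v_x}.
\]
We have $0\le f_1(g_x)\le v_x$ and $\phi(\Phi_x)\le\sum_{y\in N[x]}f_2(g_y)$. Summing over $x$ and exchanging the two sums gives
\begin{equation}\label{step}
\frac{|\omega|}2\sum_x\av{f_1(g_x)}\le\sum_y\av{f_2(g_y)\im\Phi_y}+\frac{10M}\eta\sum_x\av{v_x}.
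\end{equation}

Next use (\ref{ibp}) with $f_2$ at the vertex $y$ and take imaginary parts:
\[
\av{f_2(g_y)\im\Phi_y}\le\av{f_2(g_y)\frac{v_y}{|g_y|^2}}+\frac{10M}\eta\av{v_y}.
\]
With $s=v_y/|g_y|$ we have $f_2(g_y)v_y/|g_y|^2\le s(1-Ms)_+\le1/(4M)$. Inserting this into (\ref{step}) proves (\ref{key}).
\end{proof}

Let $J=\lfloor\ln\max(1,|\lambda|)\rfloor$ be the scale of the sampled eigenvalue.

\begin{lemma}\label{L4}
Let $a_0,a_1,\ldots$ be positive numbers with sum one, and let $\Xi=p\,e^{2J}a_J^2$. Then $\PP(\Xi\ge32u^3)\le C/u$ for all $u\ge1$. In particular, $\EE\,\Xi^{1/4}\le C$.
\end{lemma}

\begin{proof}
Fix $j\ge1$ and put $T=e^j$, $M=u/a_j$ and $\theta=32uM^2/T^2$. We claim that
\begin{equation}\label{scale}
\PP(J=j,\ p\ge\theta)\le\frac CM+\frac Cu\,\PP(|J-j|\le2).
\end{equation}
The lemma follows by summing over $j\ge1$, because $\Xi\le1$ when $J=0$.

We may assume $\theta\le1$. Then $M\le T$, and $\eta=uM/T$ is at most $T/32$. Let $I=\{\omega:T/2\le|\omega|\le4T\}$ and $s=8M/T$. Thus $\theta=4\eta s$, and $s\ge4M/|\omega|$ on $I$. Now
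\[
v_x=\sum_i\frac{p_{ix}\,\eta}{(\omega-\lambda_i)^2+\eta^2}.
\]
A term with $T\le|\lambda_i|<eT$ and $p_{ix}\ge\theta$ exceeds $s$ by at least $p_{ix}/(4\eta)$ on the interval $|\omega-\lambda_i|\le\eta$, which lies in $I$. The function $t\mapsto(t-s)_+$ is superadditive on $[0,\infty)$, so the sum of these $p_{ix}$ is at most $2\int_I(v_x-s)_+d\omega$. By Lemma~\ref{L3},
\[
\PP(J=j,\ p\ge\theta)\le\frac{2\ln8}M+\frac{160}u\,\EE\int_I\frac{\eta\,d\omega}{(\omega-\lambda)^2+\eta^2}.
\]
The integral is always at most $\pi$. If $|J-j|\ge3$, then $\lambda$ is at distance at least $T/3$ from $I$, and the integral is at most $C\eta/T$. Since $\eta/(uT)=M/T^2\le1/M$, we obtain (\ref{scale}).
\end{proof}

The last lemma adapts the determinant estimators of Godsil and Gutman~\cite{GG} and Barvinok~\cite{Bar} to our matrix.

\begin{lemma}\label{L5}
$\EE\ln(1+\lambda^2)\ge\Lambda-C$.
\end{lemma}

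\begin{proof}
In the expansion of $\det(z-A)$, only permutations made of fixed points and transpositions have nonzero mean. So $\av{\det(z-A)}$ is the matching polynomial, and $P=\det(\mathrm i-A)$ satisfies $|\av P|=Z$.

A nonzero real polynomial $q$ of degree at most two in Gaussian variables satisfies $\Prob(|q|\le\varepsilon\av{|q|})\le C\sqrt\varepsilon$~\cite{CW}. Integration gives $\av{\ln|q|}\ge\ln|\av q|-C$. The same holds for complex $q$: rotate $q$ so that $\av q\ge0$ and take its real part.

Let $P_j$ be the average of $P$ over the entries in rows $1,\ldots,j$, with $P_0=P$. Then $P_{j-1}$ has degree at most two in $(A_{jy})_{y\ge j}$, and its average over these variables is $P_j$. Thus $\av{\ln|P_{j-1}|}\ge\av{\ln|P_j|}-C$, and $\av{\ln|P|}\ge\ln Z-Cn$. Finally $|P|^2=\prod_i(1+\lambda_i^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $L=\ln(1+\lambda^2)$ and $m=\EE L$. Then $|L-2J|\le3$, and $m\ge\Lambda-C$ by Lemma~\ref{L5}. Fix $L_0\ge0$, put $b=1+\EE|L-L_0|$, and take $a_j$ proportional to $e^{-|2j-L_0|/b}$. The normalizing sum is at most $4b$, so
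\[
\ln(1/a_J)\le\ln(4b)+3+|L-L_0|/b .
\]
Since $\ln(1/p)=2J-2\ln(1/a_J)-\ln\Xi$, we get
\[
S\ge\Theta-2\ln b-C-\EE[\ln\Xi\mid A],\qquad \Theta=\EE\big[L-2|L-L_0|/b\ \big|\ A\big].
\]

Here $\av\Theta\ge m-2$. Also $\Theta$ is the average of a $3$-Lipschitz function over the eigenvalues. By the Hoffman-Wielandt inequality it is $3\sqrt{2/n}$-Lipschitz in the variables $\epsilon_{xy}$, so Gaussian concentration gives $\Prob(\Theta\le\av\Theta-t)\le e^{-nt^2/36}$. Jensen's and Markov's inequalities, with Lemma~\ref{L4}, give $\Prob(\EE[\ln\Xi\mid A]\ge t)\le Ce^{-t/4}$. Hence
\begin{equation}\label{almost}
\Prob(S\le m-2\ln b-t)\le Ce^{-ct}.
\end{equation}

If $L_0=0$, then $b=1+m$. The function $m-2\ln(2+m)$ is nondecreasing and $1$-Lipschitz for $m\ge0$, so $m-2\ln b\ge\Lambda-2\ln(1+\Lambda)-C$.

If $L_0=\ln(1+\bar d)$, then $\EE(L-L_0)_+\le\EE e^{L-L_0}=(3+\bar d)/(1+\bar d)\le3$. Thus $b=1+2\EE(L-L_0)_++L_0-m\le\Delta+C$, and $m-2\ln b\ge\Lambda-2\ln(1+\Delta)-C$.

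The better of the two choices in (\ref{almost}) gives the tail bound in (\ref{main}). Integrating it gives the bound on the mean.
\end{proof}

\subsection{The harmonic and Randi\'c indices}

Theorem~\ref{T1} says nothing when $\Lambda$ is small. The harmonic index gives a bound in that range as well.

\begin{theorem}\label{T2}
Every graph satisfies $\av S\ge cH/n\ge2c(R/n)^2$.
\end{theorem}

\begin{proof}
It suffices to find an absolute $\varepsilon>0$ with $\av{h_x+h_y}\ge\varepsilon^2$ on every edge. Indeed, then
\[
n\av S\ge\sum_{xy\in E(G)}\Big(\frac{\av{h_x}}{d_x}+\frac{\av{h_y}}{d_y}\Big)\ge\frac{\varepsilon^2H}2,
\]
and the second inequality of the theorem is (\ref{RH}).

Suppose that $\av{h_x+h_y}<\varepsilon^2$ with $\varepsilon\le1/4$. Let $p_x$ be the largest atom of $\mu_x$ and $t_x$ its position. Since $h_x\ge1-p_x$, both $p_x$ and $p_y$ are at least $1-\varepsilon$ with probability at least $3/4$.

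Let $\varphi(t)=\max(-1,\min(1,t/8))$. The variable $\varphi(A)_{xx}=\int\varphi\,d\mu_x$ has mean zero, because $A$ and $-A$ have the same law. In Hilbert-Schmidt norm, $\|\varphi(A)-\varphi(A')\|_{\rm HS}\le\|A-A'\|_{\rm HS}/8$. The Gaussian Poincar\'e inequality therefore bounds the variance of $\varphi(A)_{xx}$ by $1/32$. If $p_x\ge3/4$ and $|t_x|\ge8$, then $|\varphi(A)_{xx}|\ge1/2$, which has probability at most $1/8$. So with probability at least $1/2$ we have $p_x,p_y\ge1-\varepsilon$ and $|t_x|,|t_y|\le8$.

On this event $\|(A-\mathrm i)^{-1}e_x-(t_x-\mathrm i)^{-1}e_x\|\le2\sqrt\varepsilon$, and likewise for $y$. The $\{x,y\}$ block of $(A-\mathrm i)^{-1}$ is then within $C\sqrt\varepsilon$ of a diagonal matrix whose inverse has norm at most $9$. For small $\varepsilon$, the inverse of this block has an off-diagonal entry of modulus at most $C\sqrt\varepsilon$. By Schur's formula, that entry equals $A_{xy}$ minus a variable independent of $A_{xy}$. So the event has probability at most $C\sqrt\varepsilon$, a contradiction for small $\varepsilon$.
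\end{proof}

\subsection{The number of non-isolated vertices}

In~\cite{AMRS} the entropy is compared with the indices through $V_\times$. This comparison does not extend to general graphs.

\begin{theorem}\label{T3}
For every large $n$ there is a connected graph on $n$ vertices, with minimum degree at least $n^{1/20}$, such that $\av S\le n^{-1/100}$.
\end{theorem}

\begin{proof}
Split the vertices into sets $X,Y,W$ with $|Y|=N=\lfloor n^{0.9}\rfloor$ and $|W|=N+r$, where $r=\lfloor n^{0.85}\rfloor$. Join every vertex of $Y$ to every vertex of $W$. With $d=\lceil n^{0.05}\rceil$, join the $j$th vertex of $X$ to the vertices $j+1,\ldots,j+d$ (mod $N$) of $Y$. The graph is connected and has minimum degree $d$. We show that the dense part on $Y\cup W$ nearly decouples the vertices of $X$ from each other. Below, $O^*$ allows powers of $\ln n$.

\emph{Step 1: the dense part.} Let $D_Y,D_W$ be the diagonal blocks of $A$ on $Y$ and $W$. Let $B$ be its $Y\times W$ block, $U$ its $Y\times X$ block, and $K$ its restriction to $Y\cup W$. Let $\Pi$ be the orthogonal projection onto $\ker B$. With probability $1-O(1/n)$,
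\begin{equation}\label{good}
\|D_Y\|+\|D_W\|=O^*(1),\quad \|U\|=O^*(n^{0.1}),\quad s_{\min}(B)\ge cn^{0.4},\quad \|\Pi D_W\Pi\|=O^*(n^{-0.025}).
\end{equation}
The first two bounds hold because all entries are $O^*(1)$, and $U$ has $d$ nonzero entries per column and at most $2nd/N$ per row. The third follows from $\Prob(s_{\min}(B)\le\sqrt{N+r}-\sqrt N-t)\le e^{-t^2/2}$~\cite{DS}. For the fourth, $\Pi$ is a uniform projection of rank $r$, so all $\Pi_{ww}\le2r/N$ with the required probability. Given $B$, the matrix $\Pi D_W\Pi$ is a Gaussian series $\sum_w\epsilon_{ww}F_w$, with $F_w=\sqrt2\,\Pi e_we_w^T\Pi$ and $\sigma^2=\|\sum F_w^2\|\le4r/N$. Its norm exceeds $t$ with probability at most $2ne^{-t^2/(2\sigma^2)}$~\cite{Tro}.

Assume (\ref{good}) and fix $\omega$ in $\mathcal I=\{n^{-0.02}\le|\omega|\le n^{0.01}\}$. Almost surely $K-\omega$ is invertible. The equation $(K-\omega)(a,b)=(f,0)$ reads
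\[
(D_Y-\omega)a+Bb=f,\qquad B^Ta+(D_W-\omega)b=0 .
\]
Write $b_0=\Pi b$ and $b_1=b-b_0$. Applying $\Pi$ to the second equation gives $(\Pi D_W\Pi-\omega)b_0=-\Pi D_Wb_1$, so $\|b\|=O^*(n^{0.02})\|b_1\|$. The second equation then gives $\|a\|=O^*(n^{-0.37})\|b_1\|$, and the first gives $\|b_1\|=O(n^{-0.4})\|f\|$. Hence
\begin{equation}\label{ab}
\|a\|=O^*(n^{-0.77})\|f\|,\qquad\|b\|=O^*(n^{-0.38})\|f\| .
\end{equation}
In particular, $\Gamma=U^T[(K-\omega)^{-1}]_{YY}U$ has norm $O^*(n^{-0.57})$.

\emph{Step 2: a fixed energy.} Fix $x\in X$. Let $A^{(x)}$ be $A$ with $x$ deleted, and put $\chi(\omega)=(A^{(x)}-\omega)^{-1}Ue_x$, where $Ue_x$ is viewed as a vector supported on $Y$. Let $\psi$ be the part of $\chi$ on $X'=X\setminus\{x\}$. The remaining part is $(a,b)$ as above, with $f=U(e_x-\psi)$. Eliminating it gives
\begin{equation}\label{eff}
(D-\Gamma^\circ)\psi=-\tau .
\end{equation}
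Here $D$ is diagonal with entries $A_{yy}-\omega-\Gamma_{yy}$, the matrix $\Gamma^\circ$ is the off-diagonal part of $\Gamma$ on $X'$, and $\tau_y=\Gamma_{yx}$.

Given $K$ and $U$, the variables $\rho_y=1/|D_{yy}|$ are independent and satisfy $\Prob(\rho_y>t)\le1/t$. With probability at least $1-n^{-0.05}$ they are all at most $n^{1.05}$. After truncation at this level their means are $O(\ln n)$. Let $\rho=\operatorname{diag}(\rho_y)$. After truncation, $\|\rho^{1/2}\Gamma^\circ\rho^{1/2}\|_{\rm HS}^2$ has mean $O^*(n\|\Gamma\|^2)=O^*(n^{-0.14})$, and $\|\rho^{1/2}\tau\|^2$ has mean $O^*(n^{-1.14})$. By Markov's inequality, outside an event of probability $O^*(n^{-0.05})$, these two quantities are at most $1/4$ and $n^{-1.09}$.

Since $\rho^{1/2}D\rho^{1/2}$ is a diagonal matrix of signs, (\ref{eff}) then gives $\|\psi\|^2\le4\|\rho\|\,\|\rho^{1/2}\tau\|^2\le4n^{-0.04}$. Together with (\ref{ab}), this shows that, uniformly in $\omega\in\mathcal I$,
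\begin{equation}\label{chi}
\Prob\big(\|\chi(\omega)\|^2>5n^{-0.04}\big)=O^*(n^{-0.05}).
\end{equation}

\emph{Step 3: the eigenvectors.} We use spectral averaging~\cite{SW}. By Schur's formula, the atoms of $\mu_x$ are the solutions of $F(\omega)=A_{xx}$, where $F(\omega)=\omega+(Ue_x)^T\chi(\omega)$. Their masses are $1/F'(\omega)=1/(1+\|\chi(\omega)\|^2)$. The density of $A_{xx}$ is less than one. Changing variables from $A_{xx}$ to $\omega$ therefore shows that, for any set determined by the other entries, the mean of its $\mu_x$-mass over $A_{xx}$ is at most its length.

Thus the atoms with $|\omega|<n^{-0.02}$ have mean total mass at most $2n^{-0.02}$. By (\ref{chi}), those in $\mathcal I$ with $\|\chi\|^2>5n^{-0.04}$ have mean total mass $O^*(n^{-0.04})$. For large energies, let $b\in\mathbb R^W$ be the shortest solution of $Bb=Ue_x$. Under (\ref{good}), $\|b\|=O^*(n^{-0.3})$, and $A(e_x-b)=A_{xx}e_x-D_Wb$. So
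\[
\mu_x(|\omega|>n^{0.01})^{1/2}\le\|b\|+n^{-0.01}\big(|A_{xx}|+\|D_Wb\|\big).
\]
The total mass $q$ of these three classes of atoms has $\av q=O^*(n^{-0.02})$, and they contribute at most $q\ln(n/q)$ to $h_x$. Every other atom has $\ln(1/p_{ix})\le5n^{-0.04}$. By concavity, $\av{h_x}=O^*(n^{-0.02})$. The vertices of $Y\cup W$ contribute $O(n^{-0.1}\ln n)$ to $S$, which completes the proof.
\end{proof}

\section{Scaling of topological and spectral measures on RGGs}

Put $k=\pi n\ell^2$. A vertex at distance more than $\ell$ from the boundary is isolated with probability $(1-\pi\ell^2)^{n-1}$, so $\av{V_\times}/n\to1-e^{-k}$ for fixed $k$. In~\cite{AMRS}, each normalized measure is plotted against $\xi=\ell/\ell^*$, where $\ell^*=\mathcal Cn^{-\gamma}$ is fitted to the radius at which that measure equals $1/2$. For $V_\times$ the limiting curve is therefore $1-2^{-\xi^2}$. The ratio $\av S/S_{\rm GOE}$ was found to follow the curve of $V_\times$, with $\gamma\approx0.44$.

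\begin{theorem}\label{T4}
The following hold for $G(n,\ell)$.

(i) For all $n$ and $\ell$, $\av S\ge\ln(1+k)-C$.

(ii) For $k\le1/2$, uniformly in $n$, $\av S=(2\ln2-1)\av{V_\times}/n+O(k^2)$. The same holds with $2R$ or $2H$ in place of $V_\times$.

(iii) There are no $\gamma,\mathcal C>0$ such that, for $\ell=\xi\,\mathcal Cn^{-\gamma}$, the ratio $\av S/S_{\rm GOE}$ tends to $1-2^{-\xi^2}$ for every $\xi>0$.
\end{theorem}

\begin{proof}
(i) We may assume $\ell>0$. Divide the square into $m^2$ equal square cells, with $m=\lceil\sqrt2/\ell\rceil\le2\sqrt2/\ell$. The $n_j$ vertices in cell $j$ form a clique. Lemma~\ref{L1}, with $Q$ uniform on each clique, and convexity give
\[
\Lambda\ge\frac1n\sum_jn_j\ln n_j-1\ge\ln\frac n{m^2}-1\ge\ln\frac k{8\pi}-1 .
\]
As $\Lambda\ge0$, we have $\Lambda\ge\ln(1+k)-C$ for every configuration of points. Moreover $\Lambda_*\ge\Lambda-2\Delta=3\Lambda-2\ln(1+\bar d)$, and $\av{\ln(1+\bar d)}\le\ln(1+k)$ by Jensen's inequality. Now apply Theorem~\ref{T1}.

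(ii) Let $\nu_x$ be the size of the component of $x$, and let $P_x$ count the self-avoiding paths of length at least two that start at $x$. Then $\av{P_x}\le\sum_{j\ge2}k^j\le2k^2$ and $\av{d_x(d_x-1)}\le k^2$. If $\nu_x\ge3$, then
\[
\max(1,h_x)\le\nu_x-1\le d_x(d_x-1)+2P_x .
\]
Using (\ref{RH}) on each component, we see that components of size at least three contribute $O(k^2)$ to the averages of $S$, $V_\times/n$, $R/n$ and $H/n$.

A component of size two contributes $2$ to each of $V_\times$, $2R$ and $2H$. Its matrix is a $2\times2$ GOE matrix, whose eigenvectors make a uniform angle $\alpha$ with the axes. Each of them has mean entropy $-2\av{\cos^2\alpha\,\ln\cos^2\alpha}=2\ln2-1$.

(iii) If $\gamma<1/2$, part (i) gives $\liminf\av S/S_{\rm GOE}\ge1-2\gamma$ for every $\xi>0$. This exceeds $1-2^{-\xi^2}$ for small $\xi$. If $\gamma\ge1/2$, then $k\le1/2$ for small $\xi>0$, and part (ii) gives $\av S/S_{\rm GOE}\to0$.
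\end{proof}

Part (iii) does not contradict the data of~\cite{AMRS}. It shows that the coincidence of the two curves observed for $125\le n\le1000$ is a finite-size effect.

\section{Conclusions}

We have turned the numerical link between topological indices and eigenvector entropy into inequalities that hold on every graph, and hence in every undirected network model with these weights. The Hosoya index bounds the entropy from below with the optimal leading coefficient, and (\ref{deg}) makes this bound computable from the degrees. The harmonic and Randi\'c indices also force positive entropy. The number of non-isolated vertices does not, and neither does a large minimum degree.

Two questions remain. We do not know whether the logarithmic correction in Theorem~\ref{T1} can be removed when $\Delta$ is large. Also, our general bounds are one-sided. On RGGs they determine $\av S$ up to an additive constant when $\ell$ is bounded below, but for $1\ll k\ll n$ the results on band matrices~\cite{DYYY,LY} suggest that the entropy is larger than $\ln k$.

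\end{document}
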